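\documentclass[a4paper,envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}

\newcommand{\Cat}[1]{\mathcal{#1}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\close}{\mathsf{close}}
\newcommand{\theory}[2]{\mathit{th}_{#1}^{#2}}
\newcommand{\mono}{\rightarrowtail}

\newtheorem{assumption}[theorem]{Assumption}

\title{Coalgebra Learning via Unique Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Barlocco, Kupke and Rot extended Angluin's learning algorithm to coalgebras, with modal formulas in the role of tests, and proved that it terminates with a minimal, reachable and correct model. We give a simpler, self-contained proof for the same algorithm under the same assumptions. Because a table determines its conjecture uniquely, every counterexample forces a new state. One increasing chain of states therefore bounds both loops of the algorithm, and an induction along that chain gives reachability.
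\end{abstract}

\section{Introduction}
\label{sec:intro}

Active automata learning builds a model of an unknown system by putting questions to a teacher. Angluin's algorithm L$^*$~\cite{Angluin87} does this for deterministic automata. Barlocco, Kupke and Rot~\cite{BKR19} lifted it to coalgebras, which include labelled transition systems, by drawing the tests from a logic that is linked to the systems by a dual adjunction. Their main result has two parts~\cite[Section~6.3]{BKR19}. The algorithm is \emph{correct}: its output is minimal, reachable and logically equivalent to the teacher's system. It also \emph{terminates}, provided that this system is finite up to logical equivalence.

Our aim is a simpler proof of this result. The central observation is that a table with distinct rows admits at most one conjecture. If such a table is still closed after new tests have been added, then its new conjecture is also a conjecture for the old tests. The two conjectures are thus equal, and the old one already passes the new tests. So a counterexample always destroys closedness, and the progress of the learner can be measured by its states alone.

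Three parts of the original argument become unnecessary. First, the outer loop is bounded in~\cite{BKR19} by constructing a chain of quotients of the teacher's system, next to the chain of subobjects that bounds the inner loop. We need only the subobjects, and the finiteness hypothesis on quotients disappears. Second, the original proof computes the base of a composite arrow, using a pullback, an image factorisation and a diagonal fill-in, and feeds the result into both reachability and termination. We only ask which subobjects lie above a base, and a one-line chain of equivalences answers this. Third, we need neither the notion of prefix closedness nor the loop invariant about it, whose proof uses distributivity of the subobject lattice.

What remains is one lemma on tests (Section~\ref{sec:subform}), one on successors (Section~\ref{sec:base}), and one for each of the two ways in which the learner changes its table. Correctness and termination follow directly (Section~\ref{sec:learning}). All proofs are given in full in the appendix, and no result of~\cite{BKR19} is assumed.

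\paragraph{Related work.}
The setting, the algorithm and the two theorems are due to~\cite{BKR19}, which builds on~\cite{BK18}. We keep several short arguments from that paper: the construction of the base, the existence of conjectures and of closing steps, and the calculation of the theory map of a conjecture. Its proof of reachability, like ours, is an induction that ends by cancelling a monomorphism.

Measuring progress by the number of states is Angluin's idea~\cite{Angluin87}, and adding counterexamples to the tests goes back to Maler and Pnueli~\cite{MP95}. For deterministic automata it is well known that the table then ceases to be closed. This is recalled in~\cite[Section~2]{BKR19}, but is neither proved nor used there for coalgebras. Lemma~\ref{lm:tests}(1) is stated in~\cite{BKR19} and is an instance of the transport of recursion principles along adjunctions~\cite{HWG15,RJL20}. The base comes from~\cite{Blok12}. In treating successors through a Galois connection we follow~\cite{Jacobs02,WMKD19}.

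We know of no other proof of the theorems of~\cite{BKR19}. Later categorical work concerns different algorithms, for adjoint automata~\cite{US20}, word automata~\cite{CPS21} and tree automata~\cite{HKRSS20}. Recent machine-checked analyses treat L$^*$~\cite{MA26} and L$^{\#}$~\cite{Wissmann26}.

\section{The Proof by Example}
\label{sec:example}

We first follow the argument on a Mealy machine with states $x_0,\dots,x_{n-1}$, initial state $x_0$ and inputs $a_1,\dots,a_{n-1}$. On input $a_i$ every state moves to $x_i$. The output is $1$ if the machine was already in $x_i$, and $0$ otherwise. A test is a non-empty word, and its value at a state is the last output it produces. The learner holds a table, which consists of some states and a suffix-closed set of tests. The row of a state lists its values on these tests. Consider
\[
S_k=\{x_0,\dots,x_k\},\qquad \Psi_k=\{a_i,\ a_ia_i\mid 1\le i\le k\}.
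\]
The learner starts from $(S_0,\Psi_0)$. In the table $(S_k,\Psi_k)$ the states of $S_k$ have distinct rows, so the table is \emph{sharp}. Every other state has the row of $x_0$, so the table is also \emph{closed}: each successor has a representative in $S_k$. The \emph{conjecture} redirects each transition to the representative of its target. By sharpness there is only one way to do this.

For $k<n-1$ the conjecture is wrong on $a_{k+1}a_{k+1}$, and the teacher may enlarge the tests to $\Psi_{k+1}$. We can tell that $(S_k,\Psi_{k+1})$ is not closed without computing any row. If it were, each successor would have a representative for the new tests, and this would have to be its representative for the old ones. The conjecture would be unchanged. But a conjecture is right on all tests of its table, and these now include $a_{k+1}a_{k+1}$. So the learner must add a state, here $x_{k+1}$. Since rows remain distinct, there are at most $n$ conjectures, and this run uses exactly $n$.

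For reachability, let $U$ be a set of states of the final conjecture that contains $x_0$ and is closed under its transitions. In the teacher's machine, a successor of a state in $U$ then has its representative in $U$. If the learner ever selected that successor, it is its own representative, and so it lies in $U$. The learner selects only successors of earlier selections, so it never left $U$.

\section{Preliminaries}
\label{sec:prelims}

Let $\Cat{C}$ be a complete and well-powered category and $B\colon\Cat{C}\to\Cat{C}$ a functor. The reader may take $\Cat{C}=\Set$ throughout. A pointed $B$-coalgebra $(Y,\beta,y_0)$ consists of arrows $\beta\colon Y\to BY$ and $y_0\colon 1\to Y$, where $1$ is terminal.

\paragraph{Coalgebraic modal logic.}
Fix an adjunction $P\dashv Q\colon\Cat{C}\leftrightarrows\Cat{D}^{\op}$. We write $f^\sharp\colon\Delta\to PY$ for the transpose of $f\colon Y\to Q\Delta$, so that $(Qi\circ f\circ h)^\sharp=Ph\circ f^\sharp\circ i$. We assume that $\Cat{D}$ has an initial object $0$ and that all arrows out of $0$ are monic. A logic is given by a functor $L\colon\Cat{D}\to\Cat{D}$ with an initial algebra $\alpha\colon L\Phi\to\Phi$, which is necessarily invertible, and a natural transformation $\delta\colon LP\Rightarrow PB$. The \emph{theory map} $\theory{}{\beta}\colon Y\to Q\Phi$ of a coalgebra $(Y,\beta)$ is the arrow whose transpose is the algebra morphism from $(\Phi,\alpha)$ to $(PY,P\beta\circ\delta_Y)$.

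\begin{example}
Mealy machines with inputs $A$ and outputs $O$, as in Section~\ref{sec:example}, arise from $\Cat{C}=\Cat{D}=\Set$, $P=Q=O^{-}$, $B=(O\times -)^A$ and $L=A\times(1+-)$, with $\Phi=A^+$. Deterministic automata tested by words, and labelled transition systems tested by Hennessy-Milner formulas, are further instances~\cite[Section~3]{BKR19}.
\end{example}

\paragraph{Subobjects and preimages.}
The subobjects of an object $Y$ form a complete lattice $\Sub(Y)$, whose meets are wide pullbacks. In a complete and well-powered category every arrow factors as a strong epi followed by a mono~\cite[Proposition~4.4.3]{Borceux94}. In $\Set$ this is the factorisation through the image.

For arbitrary arrows with a common codomain, write $f\le g$ if $f=g\circ k$ for some $k$. This preorder extends the order on subobjects, and $f\le g$ implies $h\circ f\le h\circ g$ and $Bf\le Bg$. We use two elementary rules. The \emph{preimage} $h^*w$ of a mono $w$ is its pullback along $h$, and satisfies
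\begin{equation}\label{eq:preimage}
f\le h^*w \iff h\circ f\le w .
\end{equation}
Further, if $h\circ s$ is monic and $f,g\le s$, then
\begin{equation}\label{eq:cancel}
h\circ f\le h\circ g \implies f\le g ,
\end{equation}
as one sees by writing $f=s\circ f'$ and $g=s\circ g'$ and cancelling $h\circ s$.

We assume that $B$ preserves preimages and wide intersections, that is, the pullbacks defining them. Either property implies that $B$ preserves monos, since an arrow is monic iff its pullback along itself is given by identities.

\paragraph{Minimality notions.}
A coalgebra is \emph{minimal w.r.t.\ logical equivalence} if its theory map is monic. A pointed coalgebra $(Y,\beta,y_0)$ is \emph{reachable} if every subcoalgebra $m\colon U\mono Y$ with $y_0\le m$ is an isomorphism.

\section{Subformula Closed Collections}
\label{sec:subform}

The learner works with part of $\Phi$ at a time, and this part must support the inductive definition of the semantics. A coalgebra $\sigma\colon\Psi\to L\Psi$ is \emph{recursive} if for each algebra $g\colon L\Delta\to\Delta$ exactly one $h\colon\Psi\to\Delta$ satisfies $h=g\circ Lh\circ\sigma$. Such an $h$ is called a coalgebra-to-algebra morphism.

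\begin{definition}
A subobject $j\colon\Psi\mono\Phi$ is \emph{subformula closed} if there is a unique recursive coalgebra $\sigma\colon\Psi\to L\Psi$ with $j=\alpha\circ Lj\circ\sigma$. We then put $\theory{\Psi}{\beta}=Qj\circ\theory{}{\beta}$. A subformula closed $\Psi'$ \emph{extends} $\Psi$ if there is a mono $i\colon\Psi\mono\Psi'$ that is a morphism of the associated coalgebras.
\end{definition}

The following lemma is all that we need to know about the logic.

\begin{lemma}\label{lm:tests}
Let $\Psi$ be subformula closed.
\begin{enumerate}
\item There is an arrow $\rho\colon BQ\Psi\to Q\Psi$ such that, for every coalgebra $(Y,\beta)$, the map $\theory{\Psi}{\beta}$ is the only solution $f\colon Y\to Q\Psi$ of $f=\rho\circ Bf\circ\beta$.
\item If $\Psi'$ extends $\Psi$ via $i$, then $\theory{\Psi}{\beta}=Qi\circ\theory{\Psi'}{\beta}$.
\item Both $0$ and $\Phi$ are subformula closed, and $\Phi$ extends $\Psi$.
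\end{enumerate}
\end{lemma}

\section{Successors and the Base}
\label{sec:base}

From now on we fix the teacher's pointed coalgebra $(X,\gamma,s_0)$.

\begin{definition}
The \emph{successors} of $s\in\Sub(X)$ are given by
\[
\Gamma(s)=\bigwedge\{z\in\Sub(X)\mid\gamma\circ s\le Bz\}.
\]
\end{definition}

As $B$ preserves this intersection, we have $\gamma\circ s\le B\Gamma(s)$. Hence $\Gamma(s)$ is the least member of the displayed set, which is the \emph{base} of $\gamma\circ s$ used in~\cite{BKR19}. For every $z\in\Sub(X)$ we obtain
\begin{equation}\label{eq:galois}
\Gamma(s)\le z\iff\gamma\circ s\le Bz .
\end{equation}
The learner sees successors only through their theories, so we apply this to preimages.

\begin{lemma}\label{lm:succ}
For $s\in\Sub(X)$, $h\colon X\to Y$ and $w\in\Sub(Y)$,
\[
\Gamma(s)\le h^*w\iff Bh\circ\gamma\circ s\le Bw .
\]
\end{lemma}

Read from left to right, the lemma produces conjectures. Read from right to left, it shows that they are reachable.

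\section{Learning Algorithm}
\label{sec:learning}

We recall tables and counterexamples (Section~\ref{sec:tables}) and the algorithm (Section~\ref{sec:alg}) from~\cite{BKR19}, and then come to the two theorems (Section~\ref{sec:main}). One more condition is needed, only to ensure that the learner can always make its next move.

\begin{assumption}\label{as:split}
For every strong epi $q$ and mono $l$ in $\Cat{C}$ such that $q\circ l$ is monic, there is an arrow $p$ with $q\circ p=\id$ and $p\circ q\circ l=l$.
\end{assumption}

\begin{remark}
This holds in $\Set$: choose an element from each fibre of $q$, taking the one in the image of $l$ if there is one. The theorems of~\cite{BKR19} are stated for $\Set$, with a remark that names completeness, well-poweredness and Assumption~\ref{as:split} as the properties required. Our conditions on $B$ and on the logic are those of~\cite{BKR19}, so both readings of the result are covered.
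\end{remark}

\subsection{Tables and counterexamples}
\label{sec:tables}

\begin{definition}
A \emph{table} $(s,\Psi)$ consists of a subobject $s\colon S\mono X$ and a subformula closed $\Psi$. Given a table, we abbreviate $t=\theory{\Psi}{\gamma}$. The table is \emph{sharp} if $t\circ s$ is monic, and \emph{closed} if $t\circ\Gamma(s)\le t\circ s$. A \emph{conjecture} for it is an arrow $\hat\gamma\colon S\to BS$ such that
\begin{equation}\label{eq:conj}
Bt\circ\gamma\circ s=B(t\circ s)\circ\hat\gamma .
\end{equation}
\end{definition}

\begin{definition}
Let $(s,\Psi)$ be a table with $s_0\le s$, and let $\hat s_0\colon 1\to S$ be the unique arrow with $s\circ\hat s_0=s_0$. A conjecture $\hat\gamma$ is \emph{correct} w.r.t.\ a subformula closed $\Psi'$ if $\theory{\Psi'}{\hat\gamma}\circ\hat s_0=\theory{\Psi'}{\gamma}\circ s_0$. A \emph{counterexample} is a $\Psi'$ that extends $\Psi$ and w.r.t.\ which $\hat\gamma$ is not correct.
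\end{definition}

The next lemma is the general form of the argument about counterexamples in Section~\ref{sec:example}.

\begin{lemma}\label{lm:conj}
Let $(s,\Psi)$ be a sharp and closed table with $s_0\le s$.
\begin{enumerate}
\item The table has exactly one conjecture $\hat\gamma$. It satisfies $\theory{\Psi}{\hat\gamma}=t\circ s$, and so it is correct w.r.t.\ $\Psi$.
\item If $\Psi'$ is a counterexample for $\hat\gamma$, then $(s,\Psi')$ is sharp and not closed.
\end{enumerate}
\end{lemma}

When its table is not closed, the learner adds one successor for each missing row.

\begin{definition}\label{def:close}
Let $(s,\Psi)$ be sharp, and factor $t\circ(s\vee\Gamma(s))=r\circ q$ with $q$ a strong epi and $r$ a mono. The set $\close(s,\Psi)$ consists of the monos $\bar s$ such that $t\circ\bar s=r$ and $s\le\bar s\le s\vee\Gamma(s)$.
\end{definition}

\begin{lemma}\label{lm:close}
Let $(s,\Psi)$ be sharp and not closed. Then $\close(s,\Psi)$ is non-empty, and for each of its elements $\bar s$ the table $(\bar s,\Psi)$ is sharp and $s<\bar s$.
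\end{lemma}

\subsection{The algorithm}
\label{sec:alg}

\begin{algorithm}[H]
\caption{The learning algorithm of Barlocco, Kupke and Rot}\label{alg:main}
\begin{algorithmic}[1]
\State $s\gets s_0$; \ $\Psi\gets 0$
\While{\texttt{true}}
  \While{$(s,\Psi)$ is not closed}
    \State $s\gets$ any element of $\close(s,\Psi)$ \label{ln:close}
  \EndWhile
  \State $\hat\gamma\gets$ a conjecture for $(s,\Psi)$
  \If{$\hat\gamma$ has no counterexample} \label{ln:query}
    \State \textbf{return} $(S,\hat\gamma,\hat s_0)$
  \Else
    \State $\Psi\gets$ any counterexample for $\hat\gamma$
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

In~\cite{BKR19} the point $\hat s_0$ is a program variable. It starts as $\id_1$ and becomes $\kappa\circ\hat s_0$ whenever $s=\bar s\circ\kappa$ is replaced by $\bar s$. This maintains $s\circ\hat s_0=s_0$, so it is the same arrow as ours. We call Line~\ref{ln:close} a \emph{closing step} and Line~\ref{ln:query} an \emph{equivalence query}.

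\subsection{Correctness and Termination}
\label{sec:main}

Consider any run of Algorithm~\ref{alg:main}, with arbitrary choices by the learner and the teacher. The first table is sharp, because every arrow out of $1$ is monic. By Lemmas~\ref{lm:conj} and~\ref{lm:close}, all later tables are sharp and every step can be carried out. Moreover, the successive values of $s$ form a chain
\begin{equation}\label{eq:chain}
s_0<s_1<s_2<\cdots\qquad\text{with}\qquad s_{k+1}\le s_k\vee\Gamma(s_k).
\end{equation}
Reachability comes from the upper bounds in~\eqref{eq:chain}, and termination from the strict inequalities.

\begin{theorem}[Correctness]\label{thm:correct}
Any pointed coalgebra $(S,\hat\gamma,\hat s_0)$ returned by Algorithm~\ref{alg:main} is minimal w.r.t.\ logical equivalence, reachable, and correct w.r.t.\ $\Phi$.
\end{theorem}

Let $e\colon X\twoheadrightarrow|X|_\Phi$ be the strong epi in the factorisation of $\theory{}{\gamma}$. In $\Set$, the \emph{logical quotient} $|X|_\Phi$ is the set of states modulo logical equivalence.

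\begin{theorem}[Termination]\label{thm:terminate}
Suppose that $|X|_\Phi$ has no infinite strictly increasing sequence of subobjects. Then every run of Algorithm~\ref{alg:main} terminates. If $\Cat{C}=\Set$ and $|X|_\Phi$ has $n$ elements, then a run makes at most $n-1$ closing steps and at most $n$ equivalence queries.
\end{theorem}

This includes the termination theorem of~\cite{BKR19}, where $|X|_\Phi$ is assumed to have finitely many subobjects and finitely many quotients. The run in Section~\ref{sec:example} attains both bounds.

\section{Future Work}
\label{sec:fw}

We have derived the correctness and termination of coalgebra learning from the uniqueness of conjectures and a single chain of states. The proofs use only two facts about closing steps: they keep the table sharp, and they satisfy~\eqref{eq:chain}. Both theorems therefore hold for any closing procedure with these properties, such as adding a single missing row at a time in $\Set$. It would be useful to find such procedures for classes of systems in categories where Assumption~\ref{as:split} fails.

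Another direction, proposed in~\cite{BKR19}, is to allow tables that are closed only up to branching, as is needed for non-deterministic automata. A row may then be a combination of other rows in several ways. Conjectures are no longer unique, and one would need a substitute for Lemma~\ref{lm:conj}.

\begin{thebibliography}{99}

\bibitem{Angluin87}
Angluin, D.: Learning regular sets from queries and counterexamples. Inf. Comput. 75(2), 87--106 (1987)

\bibitem{BK18}
Barlocco, S., Kupke, C.: Angluin learning via logic. In: LFCS 2018. LNCS, vol. 10703. Springer (2018)

\bibitem{BKR19}
Barlocco, S., Kupke, C., Rot, J.: Coalgebra learning via duality. In: FoSSaCS 2019. LNCS, vol. 11425. Springer (2019). Version with proofs: arXiv:1902.05762

\bibitem{Blok12}
Blok, A.: Interaction, observation and denotation. Master's thesis, ILLC, University of Amsterdam (2012)

\bibitem{Borceux94}
Borceux, F.: Handbook of Categorical Algebra, vol.~1. Cambridge University Press (1994)

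\bibitem{CPS21}
Colcombet, T., Petri\c{s}an, D., Stabile, R.: Learning automata and transducers: a categorical approach. In: CSL 2021. arXiv:2010.13675

\bibitem{HKRSS20}
van Heerdt, G., Kapp\'e, T., Rot, J., Sammartino, M., Silva, A.: A categorical framework for learning generalised tree automata. arXiv:2001.05786 (2020)

\bibitem{HWG15}
Hinze, R., Wu, N., Gibbons, J.: Conjugate hylomorphisms, or: the mother of all structured recursion schemes. In: POPL 2015. ACM (2015)

\bibitem{Jacobs02}
Jacobs, B.: The temporal logic of coalgebras via Galois algebras. Math. Struct. Comput. Sci. 12(6), 875--903 (2002)

\bibitem{MP95}
Maler, O., Pnueli, A.: On the learnability of infinitary regular sets. Inf. Comput. 118(2), 316--326 (1995)

\bibitem{MA26}
Mascherbauer, D., Aichernig, B.K.: A verified implementation of the L$^*$-algorithm in Lean. arXiv:2611.36474 (2026)

\bibitem{RJL20}
Rot, J., Jacobs, B., Levy, P.: Steps and traces. arXiv:2004.05400 (2020)

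\bibitem{US20}
Urbat, H., Schr\"oder, L.: Automata learning: an algebraic approach. In: LICS 2020. arXiv:1911.00874

\bibitem{Wissmann26}
Wi{\ss}mann, T.: Formalized run-time analysis of active learning -- coalgebraically in Agda. arXiv:2602.16427 (2026)

\bibitem{WMKD19}
Wi{\ss}mann, T., Milius, S., Katsumata, S., Dubut, J.: A coalgebraic view on reachability. arXiv:1901.10717 (2019)

\end{thebibliography}

\newpage
\appendix

\section{Proofs of Sections~\ref{sec:subform} and~\ref{sec:base}}

\begin{proof}[of Lemma~\ref{lm:tests}]
(1) Let $\varepsilon=(\id_{Q\Psi})^\sharp$, so that $f^\sharp=Pf\circ\varepsilon$ for all $f\colon Y\to Q\Psi$. Define $\rho$ by $\rho^\sharp=\delta_{Q\Psi}\circ L\varepsilon\circ\sigma$. By naturality of $\delta$,
\[
(\rho\circ Bf\circ\beta)^\sharp
=P\beta\circ PBf\circ\delta_{Q\Psi}\circ L\varepsilon\circ\sigma
=P\beta\circ\delta_Y\circ L(f^\sharp)\circ\sigma .
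\]
So $f$ is a solution iff $f^\sharp$ is a coalgebra-to-algebra morphism from $(\Psi,\sigma)$ to $(PY,P\beta\circ\delta_Y)$. There is exactly one such morphism. It is $(\theory{\Psi}{\beta})^\sharp=(\theory{}{\beta})^\sharp\circ j$, because this is a coalgebra-to-algebra morphism followed by an algebra morphism.

(2) Let $j'\colon\Psi'\mono\Phi$ be the inclusion. Both $j'\circ i$ and $j$ are coalgebra-to-algebra morphisms from $(\Psi,\sigma)$ to $(\Phi,\alpha)$, so they are equal. Hence $Qj=Qi\circ Qj'$.

(3) The arrow $0\to\Phi$ is monic by assumption, and the other conditions on $0$ hold by initiality. For $\id_\Phi$ the only possible structure is $\alpha^{-1}$. It is recursive, since coalgebra-to-algebra morphisms out of $(\Phi,\alpha^{-1})$ are the same as algebra morphisms out of $(\Phi,\alpha)$. Finally, $\alpha^{-1}\circ j=Lj\circ\sigma$ says that $\Phi$ extends $\Psi$ via $j$.
\qed
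\end{proof}

\begin{proof}[of Lemma~\ref{lm:succ}]
By~\eqref{eq:galois}, preservation of preimages, and~\eqref{eq:preimage},
\[
\Gamma(s)\le h^*w
\iff \gamma\circ s\le B(h^*w)=(Bh)^*(Bw)
\iff Bh\circ\gamma\circ s\le Bw ,
\]
as required.
\qed
\end{proof}

\section{Proofs of Section~\ref{sec:learning}}

\begin{proof}[of Lemma~\ref{lm:conj}]
(1) By~\eqref{eq:preimage}, closedness means $\Gamma(s)\le t^*(t\circ s)$. Lemma~\ref{lm:succ} turns this into $Bt\circ\gamma\circ s\le B(t\circ s)$, so a conjecture $\hat\gamma$ exists. It is unique because $B(t\circ s)$ is monic. By Lemma~\ref{lm:tests}(1) and~\eqref{eq:conj},
\[
t\circ s=\rho\circ Bt\circ\gamma\circ s=\rho\circ B(t\circ s)\circ\hat\gamma ,
\]
so $t\circ s=\theory{\Psi}{\hat\gamma}$ by uniqueness of solutions. Composing with $\hat s_0$ gives correctness w.r.t.\ $\Psi$.

(2) Put $t'=\theory{\Psi'}{\gamma}$. By Lemma~\ref{lm:tests}(2) we have $t=Qi\circ t'$. As $t\circ s$ is monic, so is $t'\circ s$, and $(s,\Psi')$ is sharp. Suppose that it is closed. By~(1) it has a conjecture $\gamma'$, which is correct w.r.t.\ $\Psi'$. Composing
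\[
Bt'\circ\gamma\circ s=B(t'\circ s)\circ\gamma'
\]
with $BQi$ shows that $\gamma'$ is also a conjecture for $(s,\Psi)$. Hence $\gamma'=\hat\gamma$, which contradicts the assumption that $\Psi'$ is a counterexample.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lm:close}]
Put $v=s\vee\Gamma(s)$, so that $t\circ v=r\circ q$, and write $s=v\circ l$. Since $r\circ q\circ l=t\circ s$ is monic, so are $q\circ l$ and $l$. Take $p$ from Assumption~\ref{as:split}. Then $t\circ v\circ p=r$, so $v\circ p$ is monic, and $s=v\circ p\circ q\circ l\le v\circ p\le v$. Thus $v\circ p\in\close(s,\Psi)$.

For any $\bar s\in\close(s,\Psi)$, the arrow $t\circ\bar s=r$ is monic, so $(\bar s,\Psi)$ is sharp. If $\bar s\le s$ held, then $t\circ\Gamma(s)\le t\circ v\le t\circ\bar s\le t\circ s$, and $(s,\Psi)$ would be closed. So $s<\bar s$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:correct}]
Let $(s,\Psi)$ be the last table. It is sharp and closed. By Lemma~\ref{lm:conj}(1) the arrow $Qj\circ\theory{}{\hat\gamma}=t\circ s$ is monic, and hence so is $\theory{}{\hat\gamma}$. This is minimality. By Lemma~\ref{lm:tests}(3), $\Phi$ extends $\Psi$. It is not a counterexample, so $\hat\gamma$ is correct w.r.t.\ $\Phi$.

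For reachability, let $m\colon(U,\beta)\mono(S,\hat\gamma)$ be a subcoalgebra with $\hat s_0\le m$, and put $u=s\circ m$. Then $t\circ u$ is monic, and~\eqref{eq:conj} gives
\[
Bt\circ\gamma\circ u=B(t\circ s)\circ\hat\gamma\circ m=B(t\circ u)\circ\beta .
\]
We show by induction that $s_k\le u$ for every member of the chain~\eqref{eq:chain}. We have $s_0=s\circ\hat s_0\le u$. If $s_k\le u$, then $Bt\circ\gamma\circ s_k\le B(t\circ u)$ by the equation above, so $\Gamma(s_k)\le t^*(t\circ u)$ by Lemma~\ref{lm:succ}. Since also $s_k\le u\le t^*(t\circ u)$, we get
\[
s_{k+1}\le s_k\vee\Gamma(s_k)\le t^*(t\circ u),
\]
that is, $t\circ s_{k+1}\le t\circ u$. Both $s_{k+1}$ and $u$ lie below $s$, and $t\circ s$ is monic, so~\eqref{eq:cancel} yields $s_{k+1}\le u$.

The chain ends in $s$, so $s\le s\circ m$. Cancelling $s$ shows that the mono $m$ has a right inverse, and therefore it is an isomorphism.
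\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:terminate}]
Every map $\theory{\Psi}{\gamma}$ has the form $h\circ e$ for some $h$, and every $s_k$ belongs to a sharp table. So each $e\circ s_k$ is monic. If $e\circ s_{k+1}\le e\circ s_k$ held, then~\eqref{eq:cancel} would give $s_{k+1}\le s_k$, contrary to~\eqref{eq:chain}. Hence
\[
e\circ s_0<e\circ s_1<e\circ s_2<\cdots
\]
in $\Sub(|X|_\Phi)$, and the run makes only finitely many closing steps, say $N$. By Lemma~\ref{lm:conj}(2), each counterexample is followed immediately by a closing step. So there are at most $N$ counterexamples, and the run stops after at most $N+1$ equivalence queries.

In $\Set$ the displayed chain consists of non-empty subsets of an $n$-element set, so $N\le n-1$.
\qed
\end{proof}

\end{document}
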